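\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{mythm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\numberwithin{equation}{section}

\def\CA{\mathcal{A}}
\def\kk{\Bbbk}
\def\MM{\mathcal{M}}
\def\ZZ{\mathbb{Z}}

\tikzset{
  bpoint/.style={circle,draw,fill=black,minimum size=.6em,inner sep=0},
  wpoint/.style={circle,draw,fill=white,minimum size=.6em,inner sep=0},
  gpoint/.style={circle,draw,fill=black!35,minimum size=.6em,inner sep=0}
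}

\title{Deep Points of Unpunctured Surfaces via Quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Beyer and Muller's classification of the \textbf{deep points} of the cluster algebra of an unpunctured marked surface, over any field. Each deep point kills all the diagonals of some quadrangulation, and can be recovered by taking constant terms of Laurent expansions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cluster tori and deep points}

Let $\CA$ be a cluster algebra whose frozen variables are invertible, and let $\kk$ be a field. The ring homomorphisms $p:\CA\rightarrow\kk$ are the points of the \textbf{cluster variety} $V(\CA,\kk)$. Those which are non-zero on a given cluster form an open subset, its \textbf{cluster torus}. A point lying outside all of these tori is \textbf{deep}, and the deep points make up the \textbf{deep locus}.

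\begin{ex}\label{ex: square}
The cluster algebra of a square has frozen variables $s_1,s_2,s_3,s_4$ (the sides) and mutable variables $e,f$ (the diagonals), with the one relation $ef=s_1s_3+s_2s_4$. A point is deep when it kills both $e$ and $f$, so the deep locus is the set of solutions to $s_1s_3+s_2s_4=0$ in $(\kk^\times)^4$.
\end{ex}

This example turns out to govern all unpunctured surfaces.
\begin{center}
\fbox{\textit{A deep point of a connected, unpunctured surface is tiled by deep squares.}}
\end{center}

\subsection{Summary of results}

\textbf{Throughout, $\kk$ is an arbitrary field and $\Sigma$ is a connected, unpunctured, triangulable marked surface.} We write $g$ for its genus, $b$ for its number of boundary components, $\MM$ for its set of marked points, and $m$ for $|\MM|$. Its cluster algebra with boundary coefficients is $\CA(\Sigma)$.

A \textbf{polygonal dissection} is a compatible set $D$ of non-boundary arcs which cuts $\Sigma$ into a single polygon $\Sigma\smallsetminus D$. When $m$ is even, exactly one class $\chi_D\in H^1(\Sigma,\MM;\ZZ_2)$ takes the value $1$ on all arcs of $D$ and all boundary arcs (Lemma \ref{lemma: dissection}). Two dissections $D,D'$ are \textbf{congruent} if $\chi_D=\chi_{D'}$. We reprove the following theorem of Beyer and Muller \cite[Theorem 7.15]{BM24}.

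\begin{mythm}{\ref{thm: main}}
If $m$ is odd, the deep locus of $V(\CA(\Sigma),\kk)$ is empty. If $m$ is even, the following hold.
\begin{enumerate}
\item Every deep point is non-zero on some polygonal dissection.
\item Let $D$ be a polygonal dissection, and let $s_1,\dotsc,s_N$ be the sides of $\Sigma\smallsetminus D$ in cyclic order. An assignment $p$ of values in $\kk^\times$ to $D$ and the boundary arcs extends to a deep point iff
\[
\frac{p(s_1)p(s_3)\dotsm p(s_{N-1})}{p(s_2)p(s_4)\dotsm p(s_N)}=(-1)^{b+\frac m2},
\]
and the deep point is then unique.
\item Congruent dissections give the same non-empty set of deep points, and non-congruent dissections give disjoint sets.
\item The deep locus is a disjoint union of $2^{2g+b-1}$ copies of $(\kk^\times)^{2g+b+m-2}$.
\end{enumerate}
\end{mythm}

The only algebraic inputs are the Ptolemy relations and the Laurent phenomenon, and each is responsible for one step.
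\begin{itemize}
\item Take a triangulation on which a deep point has as few zeros as possible, and erase the zeros. What is left is a quadrangulation whose diagonals all vanish. Conversely, any point with such a quadrangulation is deep (Lemmas \ref{lemma: coloring} and \ref{lemma: quad}).
\item Any non-zero values on a quadrangulation which solve the equation of Example \ref{ex: square} in every face come from exactly one point killing the diagonals. This point sends an element of $\CA(\Sigma)$ to the value of its constant term with respect to the diagonals (Lemma \ref{lemma: constant}).
\end{itemize}
The theorem follows by cutting $\Sigma\smallsetminus D$ into a fan of quadrilaterals.

\subsection{Related work}

The proof in \cite{BM24} first classifies the deep points of polygons by induction (Theorem 3.7 there). It then establishes a cutting isomorphism between localized skein algebras (Proposition 6.11), modifies dissections until they avoid the vanishing arcs (Lemma 7.5), and shows that a componentwise form of deepness survives cutting and gluing (Lemma 7.9). We need none of these four steps. We never pass to the algebra of another surface, and polygons come out as a special case. The later papers \cite{Tyl26,Bey26} treat punctured surfaces and build on \cite{BM24} for the unpunctured case; we know of no other proof of the theorem.

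Several ingredients are borrowed, although we prove them here. Lemma \ref{lemma: coloring}, and the idea of removing a zero by retriangulating a pentagon, come from \cite[Lemmas 3.5 and 7.1]{BM24}. That paper also builds dissections from spanning trees and introduces the classes $\chi_D$, and our two-colorings are its alternating double covers seen from the universal cover. General colorings are modeled on the configurations of lines in \cite{FG06}; for this view of the deep points of polygons, see \cite{CGSS24,PS26}. The basis in Lemma \ref{lemma: constant} consists of the standard monomials of \cite{BFZ05}, in the easy case of an isolated seed (compare \cite{Mul14}). What is new is the reduction to a quadrangulation, together with the use of constant terms in place of gluing.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Cluster algebras of unpunctured surfaces}

This section fixes terminology and states the two standard facts we use; see \cite{FST08,Mul16}.

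\subsection{Marked surfaces}

The surface $\Sigma$ is compact and oriented, and $\MM$ is a finite subset of its boundary which meets every boundary component. An \textbf{arc} is an immersed path between marked points, and it is \textbf{simple} if it is not contractible and does not cross itself. The marked points divide the boundary into $m$ \textbf{boundary arcs}. A set of simple arcs is \textbf{compatible} if no two of them cross or are homotopic.

A \textbf{triangulation} (respectively, \textbf{quadrangulation}) is a compatible set of arcs which contains the boundary arcs and cuts $\Sigma$ into triangles (respectively, quadrilaterals), called its \textbf{faces}. The \textbf{diagonals} of a quadrangulation are the diagonals of its faces; adding one from each face produces a triangulation. As there are no punctures, each non-boundary arc of a triangulation lies in two different triangles and can be flipped.

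By a \textbf{vertex}, we mean a lift of a marked point to the universal cover $\widetilde\Sigma$. A triangulation lifts to a triangulation of $\widetilde\Sigma$ whose dual graph is a tree, so any finitely many vertices are among the corners of a polygon in $\widetilde\Sigma$. In particular, the vertices are cyclically ordered, and distinct vertices $i,j$ are joined by an embedded arc $ij$, unique up to isotopy.

\begin{warn}
The sides or corners of a polygon in $\Sigma$ may coincide. We always read its corners in a lift to $\widetilde\Sigma$, where they are distinct.
\end{warn}

\subsection{The cluster algebra}

The skein algebra of $\Sigma$ (at $q=1$) is spanned over $\ZZ$ by unions of immersed arcs and loops, and multiplied by superposition. Its relations say that a crossing is the sum of its two smoothings, a trivial loop is $-2$, and a trivial arc is $0$. As in \cite{BM24}, $\CA(\Sigma)$ denotes the localization of this ring at the boundary arcs, and its clusters are the triangulations. Thus, a point is deep when it kills an arc of every triangulation.

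\begin{rem}
By \cite{Mul13,CLS15,Mul16}, this ring coincides with the cluster algebra generated by the simple arcs and the inverses of the boundary arcs. This justifies the name, and plays no other role below.
\end{rem}

For distinct vertices $i,j$, let $x_{ij}=x_{ji}\in\CA(\Sigma)$ be the projection of $ij$ to $\Sigma$, which need not be simple.\footnote{Isotopies of $ij$ project to regular homotopies, and these do not change an element of the skein algebra.} Every simple arc has this form. We use two properties of $\CA(\Sigma)$.
\begin{itemize}
\item \textbf{The Ptolemy relations.} If $i,j,k,l$ are distinct vertices in cyclic order, then
\[ x_{ik}x_{jl}=x_{ij}x_{kl}+x_{il}x_{jk}. \]
This is the skein relation at the image of the point where $ik$ crosses $jl$.
\item \textbf{The Laurent phenomenon} (\cite{FZ02}; \cite[Corollary 6.16 and Theorem 7.15]{Mul16}). The ring $\CA(\Sigma)$ is a commutative domain. The arcs of any triangulation are algebraically independent, and every element of $\CA(\Sigma)$ is a Laurent polynomial in them with integer coefficients.
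\end{itemize}

\section{Deep points of unpunctured surfaces}

We first determine where a deep point vanishes, and then which values it can take elsewhere.

\subsection{Vanishing lemmas}

The zeros of a point can be recorded on the vertices.

\begin{defn}
A \textbf{coloring} is a partition of the vertices into classes, called \textbf{colors}, such that deck transformations permute the colors and the two ends of each lifted boundary arc have different colors. An arc in $\Sigma$ is \textbf{monochromatic} if the ends of one (equivalently, each) of its lifts have the same color. A \textbf{two-coloring} is a coloring with exactly two colors.
\end{defn}

\begin{lemma}\label{lemma: coloring}
Each $p\in V(\CA(\Sigma),\kk)$ determines a coloring, in which distinct vertices $i,j$ have the same color iff $p(x_{ij})=0$.
\end{lemma}

\begin{proof}
The relation is symmetric and invariant under deck transformations, and $p$ is non-zero on the boundary arcs because they are units. It remains to check transitivity. Suppose that $i,j,k$ are distinct and $p(x_{ij})=p(x_{ik})=0$. Let $l$ be a neighbor of $i$ along the boundary of $\widetilde\Sigma$. Then $p(x_{il})\neq0$, and so $l\neq j,k$. The Ptolemy relation on these four vertices has the form
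\[ x_{il}x_{jk}=\pm x_{ij}x_{kl}\pm x_{ik}x_{jl}, \]
and applying $p$ gives $p(x_{jk})=0$.
\end{proof}

Say that a quadrangulation is \textbf{adapted} to a coloring if none of its arcs is monochromatic and all of its diagonals are. Equivalently, the corners of each face alternate between two colors.

\begin{lemma}\label{lemma: quad}
For any coloring, the following are equivalent.
\begin{enumerate}
\item Every triangulation contains a monochromatic arc.
\item There is an adapted quadrangulation.
\item There are exactly two colors.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Choose a triangulation $T$ with the fewest monochromatic arcs.

Suppose some triangle of $T$ has only one color. Then each adjacent triangle also has only one color, since otherwise flipping the common side would remove a monochromatic arc (Figure \ref{fig: moves}, left). As $\Sigma$ is connected, every triangle has only one color. This is impossible for a triangle containing a boundary arc.

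Each triangle therefore has at most one monochromatic side. Erasing the monochromatic arcs of $T$ leaves faces of two kinds: triangles with three colors, and quadrilaterals from which a monochromatic diagonal was erased. The other diagonal of such a quadrilateral is monochromatic too, or else a flip would improve $T$. So, its corners alternate between two colors.

By (1), at least one quadrilateral occurs. If a triangle also occurs, then by connectedness some triangle and some quadrilateral share a side, and gluing them along it gives a pentagon. The quadrilateral uses only the two colors on the shared side, so the third corner of the triangle differs in color from all four other corners. Retriangulating the pentagon by the two diagonals at this corner removes a monochromatic arc from $T$ (Figure \ref{fig: moves}, right), contrary to minimality. Hence all faces are quadrilaterals, and they form an adapted quadrangulation.

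$(2)\Rightarrow(3)$. Lift the quadrangulation to $\widetilde\Sigma$. Two faces which share a side use the same two colors, and $\widetilde\Sigma$ is connected.

$(3)\Rightarrow(1)$. Two of the three corners of any triangle have the same color.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.95]
\begin{scope}
  \node[wpoint] (i) at (180:1) {};
  \node[wpoint] (j) at (90:1) {};
  \node[wpoint] (k) at (0:1) {};
  \node[bpoint] (l) at (270:1) {};
  \draw[thick,dashed] (i)--(j) (j)--(k) (i)--(k);
  \draw[thick] (i)--(l) (l)--(k);
\end{scope}
\draw[->,thick] (1.35,0)--(1.95,0);
\begin{scope}[xshift=3.3cm]
  \node[wpoint] (i) at (180:1) {};
  \node[wpoint] (j) at (90:1) {};
  \node[wpoint] (k) at (0:1) {};
  \node[bpoint] (l) at (270:1) {};
  \draw[thick,dashed] (i)--(j) (j)--(k);
  \draw[thick] (i)--(l) (l)--(k) (j)--(l);
\end{scope}
\begin{scope}[xshift=8cm]
  \node[gpoint] (a) at (90:1) {};
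  \node[wpoint] (b) at (18:1) {};
  \node[bpoint] (c) at (-54:1) {};
  \node[wpoint] (d) at (-126:1) {};
  \node[bpoint] (e) at (162:1) {};
  \draw[thick] (a)--(b) (b)--(c) (c)--(d) (d)--(e) (e)--(a) (b)--(e);
  \draw[thick,dashed] (b)--(d);
\end{scope}
\draw[->,thick] (9.35,0)--(9.95,0);
\begin{scope}[xshift=11.3cm]
  \node[gpoint] (a) at (90:1) {};
  \node[wpoint] (b) at (18:1) {};
  \node[bpoint] (c) at (-54:1) {};
  \node[wpoint] (d) at (-126:1) {};
  \node[bpoint] (e) at (162:1) {};
  \draw[thick] (a)--(b) (b)--(c) (c)--(d) (d)--(e) (e)--(a) (a)--(c) (a)--(d);
\end{scope}
\end{tikzpicture}
\caption{Two moves which remove a monochromatic (dashed) arc}
\label{fig: moves}
\end{figure}

For the coloring of a point $p$, Condition (1) says exactly that $p$ is deep.

\subsection{Constant terms}

We next construct the points to which a given quadrangulation $Q$ is adapted. Let $R$ be the ring of integral Laurent polynomials in the arcs of $Q$. Number the faces $1,\dotsc,r$, and let $e_t,f_t$ be the diagonals of face $t$. The Ptolemy relation in that face reads
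\[ e_tf_t=P_t, \]
where $P_t\in R$ is the sum of the two products of opposite sides. A function $q:Q\rightarrow\kk^\times$ extends to a homomorphism $R\rightarrow\kk$, which we also call $q$.

\begin{lemma}\label{lemma: constant}
A function $q:Q\rightarrow\kk^\times$ extends to a point $p\in V(\CA(\Sigma),\kk)$ killing every diagonal of $Q$ iff $q(P_t)=0$ for all $t$. This point is unique, and is given by
\begin{equation}\label{eq: constant}
p(z)=q(c_0(z)),
\end{equation}
where $c_0(z)\in R$ is the constant term of $z$ as a Laurent polynomial in $e_1,\dotsc,e_r$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field of $R$. For $n\in\ZZ^r$, set
\[ y_n\coloneqq\prod_{n_t\geq0}e_t^{n_t}\prod_{n_t<0}f_t^{-n_t}. \]
Since $f_t=P_t/e_t$, each $y_n$ is a $K^\times$-multiple of $e_1^{n_1}\dotsm e_r^{n_r}$. The $y_n$ therefore form a $K$-basis of $K[e_1^{\pm1},\dotsc,e_r^{\pm1}]$, and by the Laurent phenomenon each $z\in\CA(\Sigma)$ has a unique finite expansion
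\begin{equation}\label{eq: expansion}
z=\sum_n c_n(z)\,y_n,\qquad c_n(z)\in K.
\end{equation}
In fact, $c_n(z)\in R$. To see this, fix $n$ and extend $Q$ to a triangulation $T$ containing the diagonals which appear in $y_n$. The Laurent monomials in $T\smallsetminus Q$ form the same basis up to factors in $K^\times$, and $y_n$ itself is one of them. Thus $c_n(z)$ is the coefficient of $y_n$ in the Laurent expansion of $z$ in $T$, which lies in $R$.

Suppose $p$ extends $q$ and kills the diagonals. Then $q(P_t)=p(e_tf_t)=0$. Moreover, $p$ extends to the localization of $\CA(\Sigma)$ at $Q$, and applying it to \eqref{eq: expansion} gives \eqref{eq: constant}.

Conversely, suppose every $q(P_t)$ is $0$, and define $p$ by \eqref{eq: constant}. This map is additive, sends $1$ to $1$, extends $q$, and kills the diagonals. We also have
\[ c_0(zz')=\sum_n c_n(z)c_{-n}(z')\,y_ny_{-n}=\sum_n c_n(z)c_{-n}(z')\prod_t P_t^{|n_t|}. \]
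Since $q$ kills each term with $n\neq0$, the map $p$ is multiplicative.
\end{proof}

\subsection{Polygonal dissections}

It remains to count the two-colorings. Recall that a class in $H^1(\Sigma,\MM;\ZZ_2)$ is a $\ZZ_2$-valued function on paths between marked points which is homotopy invariant and additive under concatenation. A two-coloring gives such a function: its value is $1$ on the paths whose lifts join different colors. Conversely, a class $\chi$ with value $1$ on the boundary arcs gives a two-coloring, in which $i$ and $j$ share a color when $\chi$ vanishes on the projection of a path from $i$ to $j$. These constructions are mutually inverse, so we \emph{identify two-colorings with classes taking the value $1$ on every boundary arc}.

\begin{lemma}\label{lemma: dissection}
Every triangulation and every quadrangulation contains a polygonal dissection. For any polygonal dissection $D$, the following hold.
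\begin{enumerate}
\item $|D|=2g+b-1$, and $\Sigma\smallsetminus D$ has $N=m+2|D|$ sides.
\item If $m$ is odd, there are no two-colorings. If $m$ is even, each function $D\rightarrow\ZZ_2$ extends to a unique two-coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
Gluing the faces along a spanning tree of the dual graph produces a polygon, and the non-boundary arcs left unglued form a polygonal dissection.

Any polygonal dissection $D$ gives a cell structure on $\Sigma$. Its $0$-cells are the marked points, its $1$-cells are the boundary arcs and the arcs of $D$, and its one $2$-cell runs once along each boundary arc and twice along each arc of $D$. Computing the Euler characteristic gives $m-(m+|D|)+1=2-2g-b$, which proves (1). By cellular cohomology, a class in $H^1(\Sigma,\MM;\ZZ_2)$ is the same as a function from the $1$-cells to $\ZZ_2$ whose sum around the $2$-cell is $0$. If the boundary arcs have value $1$, this sum is $m$ modulo $2$, whatever the values on $D$. This proves (2).
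\end{proof}

For even $m$, there are thus $2^{2g+b-1}$ two-colorings, and $\chi_D$ is the unique one with value $1$ on all of $D$.

\subsection{Deep points}

The classification now comes down to one telescoping product.

\begin{thm}[{\cite[Theorem 7.15]{BM24}}]\label{thm: main}
If $m$ is odd, the deep locus of $V(\CA(\Sigma),\kk)$ is empty. If $m$ is even, the following hold.
\begin{enumerate}
\item Every deep point is non-zero on some polygonal dissection.
\item Let $D$ be a polygonal dissection, and let $s_1,\dotsc,s_N$ be the sides of $\Sigma\smallsetminus D$ in cyclic order. An assignment $p$ of values in $\kk^\times$ to $D$ and the boundary arcs extends to a deep point iff
\begin{equation}\label{eq: alternating}
\frac{p(s_1)p(s_3)\dotsm p(s_{N-1})}{p(s_2)p(s_4)\dotsm p(s_N)}=(-1)^{b+\frac m2},
\end{equation}
and the deep point is then unique.
\item Congruent dissections give the same non-empty set of deep points, and non-congruent dissections give disjoint sets.
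\item The deep locus is a disjoint union of $2^{2g+b-1}$ copies of $(\kk^\times)^{2g+b+m-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{lemma: coloring} and \ref{lemma: quad}, a deep point $p$ determines a two-coloring $\chi_p$, which vanishes on a simple arc exactly when $p$ does. By Lemma \ref{lemma: dissection}, this forces $m$ to be even, as we now assume. Let $Z_D$ be the set of deep points which are non-zero on $D$. The uniqueness of $\chi_D$ gives
\begin{equation}\label{eq: ZD}
Z_D=\{\text{deep points $p$ such that }\chi_p=\chi_D\}.
\end{equation}

(1) Any two-coloring $\chi$ has an adapted quadrangulation (Lemma \ref{lemma: quad}), which contains a polygonal dissection $D$ (Lemma \ref{lemma: dissection}). Then $\chi$ has value $1$ on $D$, so $\chi=\chi_D$. Taking $\chi=\chi_p$ proves (1).

(2) Label the corners of $\Sigma\smallsetminus D$ modulo $N$, so that $s_k$ joins $k-1$ to $k$. For $1\leq k\leq N/2$, let $u_k$ be the arc in this polygon from corner $0$ to corner $2k-1$; in particular, $u_1=s_1$ and $u_{N/2}=s_N$. The arcs $s_k$ and $u_k$ form a quadrangulation $Q$ of $\Sigma$, whose faces have sides
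\[ u_k,\ s_{2k},\ s_{2k+1},\ u_{k+1}\qquad(1\leq k<N/2). \]
The colors of $\chi_D$ alternate around the polygon, so $Q$ is adapted to $\chi_D$. By \eqref{eq: ZD}, every point of $Z_D$ is non-zero on $Q$ and kills its diagonals. Conversely, a point with these two properties is deep by Lemma \ref{lemma: quad}, and so lies in $Z_D$. Lemma \ref{lemma: constant} therefore identifies $Z_D$ with the set of functions $p:Q\rightarrow\kk^\times$ satisfying
\begin{equation}\label{eq: recursion}
\frac{p(u_{k+1})}{p(u_k)}=-\frac{p(s_{2k+1})}{p(s_{2k})}\qquad(1\leq k<N/2).
\end{equation}
Given non-zero values on the sides, all but the last of these equations determine unique non-zero values on $u_2,\dotsc,u_{N/2-1}$. The last equation may then be replaced by the product of all of them,
\[ \frac{p(s_N)}{p(s_1)}=(-1)^{\frac N2-1}\,\frac{p(s_3)p(s_5)\dotsm p(s_{N-1})}{p(s_2)p(s_4)\dotsm p(s_{N-2})}. \]
This is \eqref{eq: alternating}, because $\frac N2-1=\frac m2+2g+b-2$.

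(3) and (4) A boundary arc occurs exactly once among the $s_k$, so \eqref{eq: alternating} can be solved for its value. The other $m+|D|-1=2g+b+m-2$ values are free, and give a bijection $Z_D\rightarrow(\kk^\times)^{2g+b+m-2}$. This is an isomorphism of varieties, since \eqref{eq: constant}, \eqref{eq: alternating} and \eqref{eq: recursion} express each $p(z)$ as a Laurent polynomial in the free values. In particular, $Z_D$ is non-empty, and (3) follows from \eqref{eq: ZD}.

We saw in (1) that each of the $2^{2g+b-1}$ two-colorings is some $\chi_D$, so the deep locus is partitioned into this many sets $Z_D$. Each is open in the deep locus by its definition, and hence also closed.
\end{proof}

\begin{ex}
For an $m$-gon, the only polygonal dissection is empty. When $m$ is even, the deep points correspond to non-zero values on the edges with alternating product $(-1)^{1+m/2}$. Setting $m=n+3$ and all edges to $1$ gives the coefficient-free cluster algebra of type $A_n$. It has one deep point if $n$ is odd and $(-1)^{(n+1)/2}=1$ in $\kk$, and none otherwise, in agreement with \cite[Theorems 3.7 and 3.11]{BM24}.
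\end{ex}

\begin{ex}
Let $\Sigma$ be the annulus with one marked point on each boundary component. Its simple arcs are the boundary arcs $\alpha,\beta$ and a sequence $(x_n)_{n\in\ZZ}$ with $x_{n-1}x_{n+1}=x_n^2+\alpha\beta$. The quadrangulation $\{\alpha,\beta,x_1\}$ has one face, with diagonals $x_0,x_2$ and $P_1=x_1^2+\alpha\beta$. The expansions \eqref{eq: expansion} of the next two arcs are
\[
x_3=\frac{\alpha\beta}{x_1}+\frac{1}{x_1}\,x_2^2,
\qquad
x_4=\frac{\alpha\beta}{x_1^2}\,x_0+\frac{2\alpha\beta}{x_1^2}\,x_2+\frac{1}{x_1^2}\,x_2^3.
\]
Taking constant terms where $P_1$ vanishes gives $p(x_3)=-p(x_1)$ and $p(x_4)=0$. These points form one copy of $(\kk^\times)^2$ in the deep locus, and the quadrangulation $\{\alpha,\beta,x_0\}$ gives the other.
\end{ex}

\end{document}
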